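# Monochromatic progressions in digital sequences have polylogarithmic length for almost every difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(d)$ be the length of the longest monochromatic arithmetic progression of difference $d$ in the Thue–Morse sequence. It was known that $A(d)$ can be of order $d$, and that $A(d)\le d^{o(1)}$ for almost all $d$. We prove that
$$\frac{\log d}{\log\log d}\ll A(d)\ll(\log d)^{C}$$
for almost all $d$, where $C$ is absolute. The upper bound has a power-saving exceptional set and holds for every non-periodic block-additive sequence with values in a finite abelian group. This includes the Rudin–Shapiro and Vandermonde sequences and the fixed points of abelian bijective substitutions. We also show that in every automatic sequence $A(d)$ grows polynomially along a subsequence, which answers a question of Aedo, Grimm, Mañibo, Nagai and Staynova.

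## 1. Introduction

A word $v_0\cdots v_{k-1}$ *occurs with difference $d$* in a sequence $f$ if there is $n\ge0$ with $f(n+jd)=v_j$ for $0\le j<k$. Let $A(d)$ be the supremum of the lengths of the constant words that occur with difference $d$.

Fix $q\ge2$, $\tau\ge1$, a finite abelian group $G$, and a map $\phi:\mathbb Z/q^\tau\mathbb Z\to G$ with $\phi(0)=0$. The sequence
$$f(n)=\sum_{i\ge0}\phi(\lfloor n/q^i\rfloor)\tag{1}$$
is called *digital*, or block-additive. The case $\tau=1$ includes the Thue–Morse sequence and the sum of digits $s_q(n)\bmod r$. It also includes the fixed points of all primitive bijective substitutions with abelian column group whose first column is the identity. The case $\tau=2$ includes the Rudin–Shapiro, Hadamard and Vandermonde sequences of [1].

### Previous results

The extreme values of $A(d)$ have been studied extensively. For the Thue–Morse sequence, Morgenbesser, Shallit and Stoll [8] treated progressions starting at $0$, and Parshina [11] proved that $\max_{d<2^r}A(d)\in\{2^r,2^r+4\}$. Further exact values appear in [2, 6]. Sobolewski [12] proved $A(d)=O(d)$ for binary pattern sequences. Aedo, Grimm, Mañibo, Nagai and Staynova [1] proved $A(d)\gg d^\alpha$ along special differences for bijective and Vandermonde substitutions. They also gave polynomial upper bounds for a class of abelian bijective substitutions.

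For typical $d$, the best upper bounds known to me come from level-of-distribution theorems. Improving on Fouvry and Mauduit [5] and Müllner and Spiegelhofer [9], Spiegelhofer [13] proved that the Thue–Morse sequence has level of distribution $1$. Toumi [14] extended this to $s_q(n)\bmod r$ with $\gcd(r,q-1)=1$. These theorems give $A(d)\le d^\varepsilon$ for almost all $d$, for each $\varepsilon>0$.

In the other direction, Parshina [11] showed for prime $q$ that each word of length $k$ occurs in $s_q(n)\bmod q$ with some difference $d\le\exp(O(k\log k))$. That difference is constructed from the word.

### New results

**Theorem 1.** *There are absolute constants $C,c>0$ with the following property. Let $f$ be a non-periodic digital sequence, let $D\ge D_0(f)$, and let $v$ be any word of length at least $(\log D)^C$. Then $v$ occurs in $f$ with difference $d$ for at most $D^{1-c}$ integers $1\le d\le D$. In particular, $A(d)\le(\log D)^C$ for all but $O(D^{1-c})$ integers $d\le D$.*

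The proof gives $C=10^{12}$ and $c=10^{-8}$. We have not optimised these values.

Call $f$ *totally aperiodic* if $\chi\circ f$ is non-periodic for every non-trivial character $\chi$ of $G$. This holds whenever $\phi(-1)$ generates $G$ (see Section 2). So it holds for the Thue–Morse, Rudin–Shapiro and Vandermonde sequences, and for $s_q(n)\bmod r$ with $\gcd(r,q-1)=1$.

**Theorem 2.** *Let $f$ be a totally aperiodic digital sequence. There is $c'=c'(f)>0$ such that, for all but $O(D\exp(-c'\log D/\log\log D))$ integers $d\le D$, every word over $G$ of length at most $c'\log D/\log\log D$ occurs in $f$ with difference $d$.*

Both exceptional sets have size $o(D/\log D)$, so we obtain the following.

**Corollary.** *If $f$ is totally aperiodic and $G$ is non-trivial, then*
$$\frac{\log d}{\log\log d}\ll A(d)\ll(\log d)^C$$
*for almost all integers $d$, and also for almost all primes $d$.*

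Our last result, which is elementary, shows that exceptional differences always exist. Section 5 of [1] asks whether polynomial growth along a subsequence holds for general constant-length substitutions, and in particular for a six-letter example with column number $2$.

**Theorem 3.** *Let $w$ be a coding of a fixed point of a constant-length substitution with column number $\gamma$, and put $E=\operatorname{lcm}(1,\dots,\max(\gamma,2))$. Then $A(d)\gg d^{1/(E-1)}$ for infinitely many $d$. In particular, column number $2$ gives at least linear growth.*

### Sharpness and limitations

Theorem 1 cannot hold with $c>1/2$. If $d=(2^r+1)d_0$ and $d_0\le2^r/k$, then $s_2(jd)$ is even for all $j<k$. So, for $k$ polylogarithmic in $D$, the Thue–Morse sequence has $\gg\sqrt{D/k}$ differences $d\le D$ with $A(d)\ge k$. Theorem 2 is sharp up to the factor $\log\log D$, because only $O(kd)$ words of length $k$ occur with difference $d$.

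Spiegelhofer [13] asked whether his equidistribution theorem extends from moduli $d\le x^{1-\varepsilon}$ to $d\le x(\log x)^{-B}$. Theorem 1 proves an existence statement in that range. For $B>C$ and almost all such $d$, every residue class modulo $d$ contains both Thue–Morse letters in every interval of length $x$. We do not prove equidistribution. The exact typical order of $A(d)$, which I expect to be $\log d$, also remains open, as does the non-abelian analogue of Theorem 1.

### Method

A union bound over starting points is too costly, since there are about as many relevant starting points as differences. Instead we show that a short word almost determines the pair $(n,d)$ within a suitable class of pairs.

We divide the pairs into classes by fixing most digits of $d$ and recording coarse information about the carries. Within a class, the contribution of the high digits to $(f(n+jd))_j$ lies in a small subgroup. The sparse vectors of a small subgroup are all supported on one small set of coordinates. On the other hand, two pairs that give the same word produce a sparse vector whose support follows a circle rotation. A typical rotation leaves that small set. Hence very few pairs in each class give the same word.

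Three devices are borrowed. Cancelling a block of digits by a shift from Dirichlet's theorem comes from [9, 13]. We restrict $j$ to integers with small digits, as in Behrend's construction. Lemma 6 is a standard second-moment estimate for dilates, as in [3].

Throughout, $\|x\|$ is the distance from $x$ to the nearest integer. Implied constants may depend on $f$. Position $i$ of an integer is the coefficient of $q^i$ in its base-$q$ expansion, and digits in negative positions are zero.

## 2. Preliminaries

### Increments of a digital sequence

Put $\psi(z)=\phi(z)-\phi(z-1)$. For $z\ge1$,
$$\delta(z):=f(z)-f(z-1)=\sum_{i\ge0,\ q^i\mid z}\psi(z/q^i).$$
Two facts follow at once.

- **(D1)** If $q^g\nmid z$, then $\delta(z)$ depends only on $z\bmod q^{g+\tau}$.
- **(D2)** If $q^\tau\mid z$, then $\delta(q^gz)=\delta(z)+g\psi(0)$.

If $f$ has period $T$, then $\delta(Tq^{\tau+1})=\delta(Tq^\tau)$, and (D2) gives $\phi(-1)=-\psi(0)=0$. Applying this to $\chi\circ f$ proves the criterion for total aperiodicity stated above.

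**Lemma 4.** *If $f$ is not periodic, there are positive multiples $z_1,z_2$ of $q^\tau$ with $\delta(z_1)\ne\delta(z_2)$. If $m>q^\tau\max(z_1,z_2)$ is a power of $q$, then for $g\ge0$, $t\in\{1,2\}$ and $z\ge1$,*
$$z\equiv q^gz_t\pmod{q^gm}\quad\Longrightarrow\quad\delta(z)=\delta(z_t)+g\psi(0).$$

*Proof.* Suppose $\delta$ is constant on the positive multiples of $q^\tau$. By (D1) it has period $q^{2\tau}$, so $f$ has period $|G|q^{2\tau}$. This proves the first statement. The second follows from (D1) and (D2). ∎

### Three tools

**Cutting lemma** (Chazelle and Friedman; see [4]). *Given $H$ planes in $\mathbb R^3$ and $1<\rho\le H$, one can cover $\mathbb R^3$ by $O(\rho^3)$ possibly unbounded closed simplices, the interior of each meeting at most $H/\rho$ of the planes.*

**Lemma 5.** *Let $I$ be a finite set and let $V\le G^I$ be a subgroup with $|V|\le2^w$. The union of the supports of all elements of $V$ that have at most $\sigma$ non-zero coordinates has size at most $w\sigma$.*

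*Proof.* Choose such elements one at a time, each with support not contained in the union of the earlier supports. Each choice at least doubles the subgroup generated so far. So the process stops after at most $w$ steps. ∎

For a non-empty set $T\subseteq\{0,\dots,k-1\}$, define
$$\operatorname{disc}_T(\theta)=\sup_{\mathcal A}\left|\frac{\#\{j\in T:j\theta\in\mathcal A\}}{|T|}-|\mathcal A|\right|,$$
where $\mathcal A$ ranges over the arcs of $\mathbb R/\mathbb Z$.

**Lemma 6.** *Let $k\ge2$ and $K\ge k^2$ be integers, and let $\theta$ be uniform on $K^{-1}\mathbb Z/\mathbb Z$. Then for $\eta>0$,*
$$\mathbb P(\operatorname{disc}_T(\theta)>\eta)\ll\frac{(\log k)^2}{\eta^2|T|}.$$

*Proof.* The Erdős–Turán inequality [7, Chapter 2] gives
$$\operatorname{disc}_T(\theta)\ll\frac1k+\sum_{\nu=1}^k\frac1\nu\left|\frac1{|T|}\sum_{j\in T}\exp(2\pi i\nu j\theta)\right|.$$
For distinct $j,j'\in T$ we have $0<|\nu(j-j')|<K$. So each normalised exponential sum has $L^2$ norm $|T|^{-1/2}$. Now apply Minkowski's inequality and then Markov's inequality. ∎

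## 3. Proof of Theorem 1

Fix $z_1,z_2,m$ as in Lemma 4, and let $N$ be large in terms of $f$. Set
$$b=\lceil10^7\log_qN\rceil,\qquad a=100b,\qquad\ell=100a,$$
$$R=q^b,\qquad Q=q^a=R^{100},\qquad k=q^\ell=Q^{100}.$$
Thus $k\ll N^{10^{11}}$. For $n\ge0$, $0\le d<q^N$ and $0\le P\le N$, define $F_P(n,d)\in G^k$ by
$$F_P(n,d)(j)=\sum_{P\le i<N}\phi\left(\left\lfloor\frac{n+jd}{q^i}\right\rfloor\right),\qquad0\le j<k.$$

**Proposition 7.** *For each $v\in G^k$, at most $q^{(1-2\cdot10^{-8})N}$ integers $0\le d<q^N$ satisfy $F_0(n,d)=v$ for some $n\ge0$.*

*Deduction of Theorem 1.* Take $N=\lfloor\log_qD\rfloor+1$. For large $D$ we have $k\le(\log D)^{10^{12}}$, so we may assume that $v$ has length $k$. With $n_1=\lfloor n/q^N\rfloor$, $x=\{n/q^N\}$ and $y=d/q^N$,
$$f(n+jd)=F_0(n,d)(j)+f(n_1+\lfloor x+jy\rfloor).\tag{2}$$

The vector $(\lfloor x+jy\rfloor)_{j<k}$ has entries in $[0,k)$. It is determined by the position of $(x,y)\in[0,1)^2$ relative to at most $k^2$ lines, so it takes $O(k^4)$ values.

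Also, $f$ has $O(k)$ factors of length $k$. Indeed, $f(z)-f(\lfloor z/k\rfloor)$ has period $kq^\tau$, and $\lfloor z/k\rfloor$ takes at most two values on $k$ consecutive integers.

Hence the last term of (2), as a vector in $j$, takes $O(k^5)$ values. By Proposition 7, the number of differences is $O(k^5(qD)^{1-2\cdot10^{-8}})$. For large $D$ this is at most $D^{1-10^{-8}}$. ∎

The rest of this section proves Proposition 7.

### 3.1. Confining the words to small subgroups

Call a position $i\in[0,N)$ *free* if $(i\bmod\ell)<b$, and *fixed* otherwise. There are at least $10^{-4}N$ free positions.

Let $\mathcal J$ be the set of $0\le j<k$ all of whose base-$Q$ digits are less than $Q/R$. Equivalently,
$$\mathcal J=\{0\le j<k:\ \{j/Q^s\}<1/R\ \text{ for }1\le s\le100\}.$$
We have $|\mathcal J|=k/Q=Q^{99}$. Since $m$ divides $Q/R$, each residue class modulo $m$ contains exactly $|\mathcal J|/m$ elements of $\mathcal J$.

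**Lemma 8.** *There is a set $\mathcal K$ with $|\mathcal K|\le q^{4\cdot10^{-9}N}$, and a label $\kappa(n,d)\in\mathcal K$ for each pair $(n,d)$, with the following property. For every $\kappa\in\mathcal K$, $0\le P\le N$ and $0\le d<q^N$, there are a set $I\subseteq\mathcal J$ and a subgroup $U\le G^I$ such that:*

1. *$I$ and $U$ depend only on $\kappa$, $P$, and the digits of $d$ in the fixed positions $\ge P-a-\ell$;*
2. *$|\mathcal J\setminus I|\le|\mathcal J|/(10m)$ and $|U|\le2^{Q^3}$;*
3. *$F_P(n,d)|_I\in U$ whenever $\kappa(n,d)=\kappa$.*

*Proof.* Let $p\in[0,N)$ be a multiple of $a$. The interval $[p-\ell,p)$ contains exactly one multiple of $\ell$, say $p-sa$, where $1\le s\le100$. All free positions in the interval lie in $[p-sa,p-sa+b)$. Hence
$$\{d/q^p\}=y+\frac e{Q^s}+\frac\xi k.$$
Here $y$ is the contribution of the fixed positions in $[p-\ell,p)$, the integer $0\le e<R$ records the free digits there, and $0\le\xi<1$ records all lower digits. Put $x=\{n/q^p\}$. Then
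$$\left\lfloor\frac{n+jd}{q^p}\right\rfloor=\left\lfloor\frac n{q^p}\right\rfloor+j\left\lfloor\frac d{q^p}\right\rfloor+e\left\lfloor\frac j{Q^s}\right\rfloor+\lfloor\Lambda_j(x,e,\xi)\rfloor,\tag{3}$$
where
$$\Lambda_j(x,e,\xi)=jy+x+e\{j/Q^s\}+\xi j/k.$$

For $j\in\mathcal J$ we have $jy\le\Lambda_j(x,e,\xi)<jy+3$. So $\lfloor\Lambda_j\rfloor$ is determined by the position of $(x,e,\xi)\in\mathbb R^3$ relative to the three planes
$$\Lambda_j=\lfloor jy\rfloor+t,\qquad t=1,2,3.$$
This gives $3|\mathcal J|$ distinct planes, which depend only on $p$ and $y$.

For each $(p,y)$, fix a cutting for these planes with $\rho=30mN$. List its simplices with indices $1,\dots,K_0$, allowing repetitions, where $K_0=O(N^3)$ does not depend on $(p,y)$.

Increasing $x$ slightly moves $(x,e,\xi)$ off all the planes and changes no $\lfloor\Lambda_j\rfloor$. A further small perturbation puts the point in the interior of a simplex. Let $\kappa_p(n,d)$ be the index of one such simplex, and put $\kappa(n,d)=(\kappa_p(n,d))_p$. Let $\mathcal K$ be the set of all tuples of indices. Since $a\ge10^9\log_qN$,
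$$|\mathcal K|\le K_0^{N/a+1}\le q^{4\cdot10^{-9}N}.$$

Now fix $\kappa$, $P$ and $d$, and consider the multiples $p\in[0,N)$ of $a$ with $p>P-a$. For each such $p$, delete from $\mathcal J$ every $j$ one of whose planes meets the interior of the simplex with index $\kappa_p$. Each $p$ deletes at most $|\mathcal J|/(10mN)$ elements. Let $I$ be the set that remains.

For $j\in I$, let $\gamma_{p,j}$ be $\lfloor jy\rfloor$ plus the number of $t\in\{1,2,3\}$ such that $\Lambda_j>\lfloor jy\rfloor+t$ on the interior of that simplex. If $\kappa(n,d)=\kappa$, then the last term of (3) equals $\gamma_{p,j}$.

Let $U$ be generated by the vectors
$$\left(\phi\left(\left\lfloor\frac{\alpha+j\alpha'+e\lfloor j/Q^s\rfloor+\gamma_{p,j}}{q^i}\right\rfloor\right)\right)_{j\in I},$$
where $p$ is as above, $s=s(p)$, and the integers $i,\alpha,\alpha',e$ satisfy $0\le i<a$, $0\le\alpha,\alpha'<Qq^\tau$ and $0\le e<R$. There are $O(NQ^2R)=o(Q^3)$ generators, so $|U|\le2^{Q^3}$. This proves (2) of the lemma.

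If $\kappa(n,d)=\kappa$, then by equation (3) each summand of $F_P(n,d)|_I$ is one of these generators. This proves property 3. Finally, the construction of $I$ and $U$ uses $d$ only through the numbers $y$ attached to $p>P-a$. This proves property 1. ∎

### 3.2. Good positions

Put $L=22a$ and $W=q^{L+\tau}=q^\tau Q^{22}$. Call a position $P$ *admissible* if $2\ell\le P\le N-\ell$.

Fix a label $\kappa$, an admissible $P$ and a difference $d$. Write
$$Y=d/q^P,\qquad Y_0=Q^{-79}\lfloor Q^{79}Y\rfloor,\qquad Y_1=k^{-2}\lfloor k^2Y\rfloor.$$
We now construct an integer $h$ and sets $T_r$ that **depend on $d$ only through $Y_0$**.

Let $I$ and $U$ be given by Lemma 8 at position $P+L$. They depend only on the digits of $d$ in positions $\ge P+L-a-\ell=P-79a$. These digits are determined by $Y_0$.

By the pigeonhole principle, with $Q^5W\cdot R^{200}=Q^7W$ boxes, there is an integer $1\le h'\le Q^7W$ with
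$$\|h'Y_0\|\le\frac1{Q^5W},\qquad\|Wh'/Q^s\|\le R^{-2}\quad(1\le s\le100).\tag{4}$$
Take the least such $h'$ and put $h=Wh'$. Then $h\ll Q^{51}$.

If $j\in\mathcal J$, then $j+h<k/R+h<k$. If in addition $j+h\notin\mathcal J$, then by (4) some $\{j/Q^s\}$ lies within $R^{-2}$ of $0$ or of $1/R$. This confines one base-$Q$ digit of $j$ to $O(Q/R^2)$ of its $Q/R$ values. Therefore the set
$$I'=\{j\in I:j+h\in I\}$$
satisfies $|\mathcal J\setminus I'|\le\big(\frac1{5m}+O(1/R)\big)|\mathcal J|$.

Define the subgroup
$$V=\{(u(j+h)-u(j))_{j\in I'}:u\in U\}\le G^{I'}.$$
Call a vector *sparse* if it has at most $5q^\tau kQ^{-5}$ non-zero coordinates. Let $S$ be the union of the supports of the sparse elements of $V$. By Lemma 5,
$$|S|\le5q^\tau kQ^{-2}=O(|\mathcal J|/Q).$$
For $r\in\{0,1\}$, put
$$T_r=\{j\in I'\setminus S:\ j\equiv r\pmod m\}.$$
Then $|T_r|\ge|\mathcal J|/(2m)\gg Q^{99}$.

We say that $P$ is *good for $(d,\kappa)$* if the following three conditions hold, and *bad* otherwise.

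- **(G1)** $\|\nu Y_1\|\ge2/(Q^8W)$ for all integers $1\le\nu\le Q^7W$.
- **(G2)** $\operatorname{disc}_{\{0,\dots,k-1\}}(Y_1)\le Q^{-9}$.
- **(G3)** $\operatorname{disc}_{T_r}(Y_1/m)\le Q^{-9}$ for $r=0,1$.

For fixed $\kappa$, whether $P$ is good depends only on the digits of $d$ in positions $\ge P-2\ell$.

**Lemma 9.** *All but at most $q^{(1-4\cdot10^{-8})N}$ integers $0\le d<q^N$ have the following property: for every $\kappa\in\mathcal K$, at most $10^{-5}N$ admissible positions are bad for $(d,\kappa)$.*

*Proof.* Fix $\kappa$ and choose $d$ uniformly at random. We first show that
$$\mathbb P(P\text{ is bad}\mid\text{the digits of }d\text{ in positions}\ge P)\le C_1/Q\tag{5}$$
for a constant $C_1=C_1(f)$.

Under this conditioning, $Y_1\bmod1$ is uniform on $k^{-2}\mathbb Z/\mathbb Z$. For $\nu\le Q^7W$, the point $\nu Y_1$ is therefore uniform on a finite subgroup of $\mathbb R/\mathbb Z$ with spacing at most $\nu k^{-2}\le1/(Q^8W)$. Summing over $\nu$ shows that (G1) fails with probability $O(1/Q)$.

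By Lemma 6, (G2) fails with probability $O(Q^{18}(\log k)^2/k)$.

For (G3), condition further on $Y_0$, which fixes $T_r$. Then $Y_1/m\bmod1$ is uniform on a subset of $(mk^2)^{-1}\mathbb Z/\mathbb Z$ of relative density $Q^{-79}/m$. By Lemma 6, the conditional probability that (G3) fails is
$$\ll Q^{79}\cdot\frac{Q^{18}(\log k)^2}{Q^{99}}\ll\frac1Q.$$
This proves (5).

Take any $t$ admissible positions in one residue class modulo $2\ell$. Revealing the digits of $d$ from the top down and applying (5) repeatedly, we see that all $t$ are bad with probability at most $(C_1/Q)^t$.

If more than $10^{-5}N$ positions are bad, then some residue class contains at least $10^{-5}N/(2\ell)$ of them. The probability of this is at most
$$2\ell\cdot2^{N/(2\ell)+1}\,(C_1/Q)^{10^{-5}N/(2\ell)}=q^{-5\cdot10^{-8}N+o(N)}.$$
Now sum over the at most $q^{4\cdot10^{-9}N}$ labels. ∎

### 3.3. A good position determines the next digits

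**Lemma 10.** *Suppose that $(n,d)$ and $(n',d')$ have the same label $\kappa$, that $d$ and $d'$ agree in all fixed positions, and that $F_0(n,d)=F_0(n',d')$. Let $P$ be good for $(d,\kappa)$. If $(n,d)\equiv(n',d')\pmod{q^P}$, then $(n,d)\equiv(n',d')\pmod{q^{P+1}}$.*

*Proof.* We use the notation of §3.2 for $\kappa$, $P$ and $d$. Write $n'=n+\alpha q^P$ and $d'=d+\alpha'q^P$, and put
$$x_j=n/q^P+jY,\qquad\sigma_j=\alpha+j\alpha'.$$
Suppose the conclusion fails. Then $q\nmid\sigma_r$ for some $r\in\{0,1\}$.

*Step 1: an element of $V$.* For real $x$, define
$$\Theta(x)=\sum_{-\tau<i<L}\phi(\lfloor x/q^i\rfloor).$$
This step function has period $W$, and all its jumps lie in $q^{-\tau}\mathbb Z$. Put
$$u(j)=\Theta(x_j)-\Theta(x_j+\sigma_j).$$

The summands of $F_0$ with index $i\le P-\tau$ involve only digits below position $P$, so they agree for the two pairs. Hence
$$0=F_0(n,d)-F_0(n',d')=u+F_{P+L}(n,d)-F_{P+L}(n',d').$$
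Lemma 8 gives the same $I$ and $U$ for $d$ and for $d'$. Thus $u|_I\in U$, and the vector
$$\tilde u=(u(j+h)-u(j))_{j\in I'}$$
belongs to $V$.

*Step 2: $\tilde u$ is sparse.* Choose a real $\beta\equiv hY\pmod W$ with $|\beta|=W\|h'Y\|$. By (4), $|\beta|\le Q^{-5}+hQ^{-79}$. By (G1), $|\beta|\ge2Q^{-8}-hk^{-2}$. Since $h\ll Q^{51}$,
$$Q^{-8}\le|\beta|\le2Q^{-5}.$$
Since $W\mid h$, we have $\sigma_{j+h}\equiv\sigma_j\pmod W$. Therefore
$$\tilde u(j)=\big[\Theta(x_j+\beta)-\Theta(x_j)\big]-\big[\Theta(x_j+\sigma_j+\beta)-\Theta(x_j+\sigma_j)\big].\tag{6}$$

This vanishes unless $x_j$ lies within $|\beta|$ of $q^{-\tau}\mathbb Z$. As $|jY-jY_1|\le1/k$, that condition confines $jY_1\bmod1$ to $q^\tau$ arcs, each of length at most $4Q^{-5}+2/k$. By (G2), it holds for at most $5q^\tau kQ^{-5}$ values of $j$. So $\tilde u$ is sparse and its support lies in $S$. In particular,
$$\tilde u(j)=0\qquad\text{for all }j\in T_r.\tag{7}$$

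*Step 3: $\tilde u$ does not vanish on $T_r$.* The jump of $\Theta$ at an integer $z$ is
$$\Delta(z)=\sum_{0<i<\tau}\psi(q^iz)+\sum_{0\le i<L,\ q^i\mid z}\psi(z/q^i).$$
If $z\equiv z_t\pmod m$, this equals $(\tau-1)\psi(0)+\delta(z_t)$. In particular $\Delta(z_1)\ne\Delta(z_2)$. If $q\nmid z$, then $\Delta(z)$ depends only on $z\bmod q^\tau$.

Choose $t\in\{1,2\}$ with $\Delta(z_t)\ne\Delta(\sigma_r)$. For $j\in T_r$ we have $\sigma_j\equiv\sigma_r\pmod m$. So for all $j\in T_r$ and all $z\equiv z_t\pmod m$,
$$\Delta(z)=\Delta(z_t)\ne\Delta(\sigma_r)=\Delta(z+\sigma_j).\tag{8}$$

We have $|\beta|/m-4/k>Q^{-9}$. So (G3) gives $j\in T_r$ such that $x_j$, taken modulo $m$, lies strictly between $z_t-\beta$ and $z_t$. The segment from $x_j$ to $x_j+\beta$ then has an integer $z\equiv z_t\pmod m$ in its interior, and it contains no other point of $q^{-\tau}\mathbb Z$. By (6) and (8),
$$\tilde u(j)=\pm\big(\Delta(z)-\Delta(z+\sigma_j)\big)\ne0.$$
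This contradicts (7). ∎

### 3.4. Proof of Proposition 7

Discard the exceptional differences of Lemma 9. For each remaining $d$ for which $F_0(n,d)=v$ has a solution, choose one solution $n$. Sort the chosen pairs into classes according to their label and the digits of $d$ in the fixed positions. There are at most $|\mathcal K|\,q^{(1-10^{-4})N}$ classes.

Within one class, encode each pair $(n,d)$ by the string of its digit pairs in positions $0,1,\dots,N-1$. These strings are distinct, because the differences are distinct. They form the leaves of a prefix tree in which each vertex has at most $q^2$ children.

By Lemma 10, the ancestor of $(n,d)$ at depth $P$ has only one child whenever $P$ is good for $(d,\kappa)$. So each leaf has at most $B=10^{-5}N+3\ell$ ancestors with more than one child. A walk from the root that always moves to a uniformly random child reaches each leaf with probability at least $q^{-2B}$. The class therefore has at most $q^{2B}$ members.

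The total number of differences is thus at most
$$q^{(1-4\cdot10^{-8})N}+q^{(1-10^{-4}+4\cdot10^{-9}+2\cdot10^{-5})N+6\ell}\le q^{(1-2\cdot10^{-8})N}$$
for large $N$. This proves Proposition 7 and Theorem 1. ∎

## 4. Proof of Theorem 2

For each $d$ we choose the starting point at random, and we bound the Fourier coefficients of the resulting random word. Each block of $O(\log\log D)$ digits gives a constant saving. The saving comes from isolating one coordinate, as in the small-bias construction of Naor and Naor [10].

For each non-trivial character $\chi$ of $G$, the sequence $\chi\circ f$ is digital and non-periodic, so Lemma 4 applies to it. Take one value of $m$ that works for all $\chi$.

Let $N=\lfloor\log_qD\rfloor+1$, and let $\lambda$ be the least integer with $q^\lambda\ge6qmN$. Then $\lambda\ge\tau$. Put
$$M=\lfloor N/(3\lambda)\rfloor-1,\qquad P_i=3\lambda i\quad(1\le i\le M).$$
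In this section $k$ denotes an integer with $1\le k\le N$.

**Independent blocks.** For each $d$, choose $n_0=n_0(d)$ so that, for all $i\le M$ and $j<k$, the digits of $n_0+jd$ in positions $[P_i+\lambda,P_i+2\lambda)$ are not all equal to $q-1$. This can be done from the lowest digits upward. Once the lower digits of $n_0$ are chosen, each $j$ excludes just one of the $q^\lambda>k$ possible values of the next such block of $n_0$.

Let $\alpha_1,\dots,\alpha_M$ be independent and uniform on $\{0,\dots,q^\lambda\}$, and put $n=n_0+\sum_i\alpha_iq^{P_i}$. Adding $\alpha_iq^{P_i}$ to $n_0+jd$ changes only digits in $[P_i,P_i+2\lambda)$. No summand of (1) involves two of these intervals. Hence
$$f(n+jd)-f(n_0+jd)=\sum_{i=1}^M\big(f(n_0+jd+\alpha_iq^{P_i})-f(n_0+jd)\big).$$

Let $\mu_d$ be the law of $(f(n+jd))_{j<k}$. Fix a non-trivial character $\boldsymbol\chi=(\chi_j)_{j<k}$ of $G^k$, and let $S=\{j:\chi_j\ne1\}$. Then
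$$|\widehat{\mu_d}(\boldsymbol\chi)|=\prod_{i=1}^M|\mathbb E\,\Phi_i(\alpha_i)|,\qquad\Phi_i(\alpha)=\prod_{j\in S}\chi_j\big(f(n_0+jd+\alpha q^{P_i})\big).\tag{9}$$

**The saving from one block.** Choose $g$ with $6|S|\le q^g<6q|S|$. Then $q^gm$ divides $q^\lambda$. Call $j\in S$ *isolated in block $i$* if
$$\|(j-j')d/q^{P_i+g}\|\ge q^{-g}\qquad\text{for all }j'\in S\setminus\{j\}.$$
Let $\iota_i$ be the number of such $j$. We claim that
$$|\mathbb E\,\Phi_i(\alpha_i)|\le1-c_1\iota_i/|S|\tag{10}$$
for a constant $0<c_1<1$ that depends only on $f$.

Put $y_j=\lfloor(n_0+jd)/q^{P_i}\rfloor$. If $j$ is isolated, then $y_j\not\equiv y_{j'}\pmod{q^g}$ for all other $j'\in S$. The function
$$\alpha\mapsto f(n_0+jd+\alpha q^{P_i})-f(y_j+\alpha)$$
has period $q^\tau$. So for $\alpha\ge1$,
$$\frac{\Phi_i(\alpha)}{\Phi_i(\alpha-1)}=\omega(\alpha)\prod_{j\in S}\chi_j\big(\delta(y_j+\alpha)\big),\tag{11}$$
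where $\omega$ has period $q^\tau$.

Let $j$ be isolated, and take $z_1,z_2$ from Lemma 4 for $\chi_j\circ f$. Consider the two residue classes of $\alpha$ given by
$$y_j+\alpha\equiv q^gz_t\pmod{q^gm},\qquad t=1,2.$$
They lie in a single class modulo $q^{g+\tau}$. By (D1), all factors in (11) except the $j$-th are constant on their union. By Lemma 4, the $j$-th factor is constant on each class and takes different values on the two. Hence $\Phi_i(\alpha)\ne\Phi_i(\alpha-1)$ throughout at least one of the two classes.

The classes belonging to different isolated $j$ are disjoint. So at least $\iota_iq^{\lambda-g}/m$ integers $1\le\alpha\le q^\lambda$ satisfy $\Phi_i(\alpha)\ne\Phi_i(\alpha-1)$. At least half of the corresponding pairs $\{\alpha-1,\alpha\}$ can be chosen to be disjoint. On each such pair,
$$|\Phi_i(\alpha-1)+\Phi_i(\alpha)|\le2\cos(\pi/|G|).$$
Since $q^g<6q|S|$, this proves (10).

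**Averaging over $d$.** Let $d$ be uniform on $[0,q^N)$, and condition on its digits below position $P_i-\lambda$. This fixes $\iota_1,\dots,\iota_{i-1}$.

For distinct $j,j'\in S$, the point $(j-j')d/q^{P_i+g}$ is then uniform on a coset of a finite subgroup of $\mathbb R/\mathbb Z$ with spacing at most $kq^{-\lambda-g}\le q^{-g}$. Its norm is less than $q^{-g}$ with probability at most $3q^{-g}\le1/(2|S|)$. So the conditional expectation of $\iota_i$ is at least $|S|/2$. By (9) and (10),
$$\mathbb E_d\sum_{\boldsymbol\chi\ne1}|\widehat{\mu_d}(\boldsymbol\chi)|\le|G|^k(1-c_1/2)^M.$$

Take $k=\lfloor c_2M\rfloor$ with $c_2=c_2(f)>0$ small. Then the right side is at most $\exp(-c_2M)$. By Markov's inequality, the sum is less than $1$ for all but a proportion $\exp(-c_2M)$ of the differences. For every such $d$, Fourier inversion shows that $\mu_d$ is positive on all of $G^k$. So every word of length $k$ occurs with difference $d$. Since $M\asymp\log D/\log\log D$, Theorem 2 follows. ∎

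## 5. Proof of Theorem 3

We adapt the repeated-digit construction of [1] from groups to semigroups. It suffices to treat the fixed point $x$ itself.

Let the substitution have length $q$ and columns $\varrho_0,\dots,\varrho_{q-1}$. For a digit string $u=u_0\cdots u_{t-1}$, written with the least significant digit first, let $[u]$ be its value and put $\varrho_u=\varrho_{u_0}\circ\cdots\circ\varrho_{u_{t-1}}$. Then $x_{[u]}=\varrho_u(x_0)$.

The column number $\gamma$ is the least size of the image of any $\varrho_u$. Fix a string $u$ attaining it, of length $t$. For any string $v$, the map $\varrho_u\varrho_v$ sends the image of $\varrho_u$ into itself. It is a bijection of that image, since otherwise $\varrho_u\varrho_v\varrho_u$ would have a smaller image. Therefore
$$(\varrho_u\varrho_v)^E\varrho_u=\varrho_u.$$

As $v$ ranges over the strings of length $r$, the integers $[(uv)^Eu]$ thus all carry the same letter. They form an arithmetic progression of length $q^r$ and difference
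$$d_r=q^t\sum_{i=0}^{E-1}q^{i(r+t)}\ll q^{(E-1)r}.$$
Hence $A(d_r)\ge q^r\gg d_r^{1/(E-1)}$. ∎
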